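# Power operations on Tate cohomology without operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Langer's theorem that the mod $p$ Tate cohomology of a finite group carries Dyer–Lashof operations extending the Steenrod operations. Earlier approaches construct an $E_\infty$ structure. We define the operations by one explicit zigzag, obtained by adding a spare factor to a tensor power of a complete resolution. The identities needed for May's classical formalism then follow from one strictly commutative diagram.

## 1. The theorem

Let $k=\mathbb F_p$ and let $\hat H^*(G)=\hat H^*(G;k)$ be the Tate cohomology ring of a finite group $G$. Put $(a,b)=\binom{a+b}{b}$ if $a,b\ge0$, and $(a,b)=0$ otherwise.

**Theorem** (Langer [L, Theorem 1.1]). *There are $k$-linear operations $Q_s$, and $\beta Q_s$ for odd $p$, on $\hat H^*(G)$ for all $s\in\mathbb Z$, with the following properties.*

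1. *They are natural for injective group homomorphisms.*
2. *$Q_s$ lowers degree by $2s(p-1)$ (by $s$ if $p=2$), and $\beta Q_s$ lowers degree by $2s(p-1)-1$.*
3. *$Q_s(x)=0$ if $2s<-|x|$ (if $s<-|x|$ for $p=2$).*
4. *$\beta Q_s(x)=0$ if $2s\le-|x|$.*
5. *$Q_s(x)=x^p$ if $2s=-|x|$ (if $s=-|x|$ for $p=2$).*
6. *$Q_s(1)=0$ for $s\ne0$.*
7. *The Cartan formulas hold:*
$$Q_s(xy)=\sum_{i+j=s}Q_i(x)Q_j(y),$$
$$\beta Q_s(xy)=\sum_{i+j=s}\Big(\beta Q_i(x)Q_j(y)+(-1)^{|x|}Q_i(x)\beta Q_j(y)\Big).$$
8. *The Adem relations hold. For $r>ps$,*
$$Q_rQ_s=\sum_i(-1)^{r+i}(pi-r,\ r-(p-1)s-i-1)\,Q_{r+s-i}Q_i.$$
*For $r\ge ps$ and $p$ odd,*
$$\begin{aligned}Q_r\beta Q_s={}&\sum_i(-1)^{r+i}(pi-r,\ r-(p-1)s-i)\,\beta Q_{r+s-i}Q_i\\&-\sum_i(-1)^{r+i}(pi-r-1,\ r-(p-1)s-i)\,Q_{r+s-i}\beta Q_i.\end{aligned}$$
9. *On classes of nonnegative degree they agree with the Steenrod operations of $H^*(BG;k)$. For $n\ge0$ we have $Q_{-n}=\mathrm{Sq}^n$ if $p=2$, and $Q_{-n}=P^n$, $\beta Q_{-n}=\beta P^n$ if $p$ is odd. For $n<0$, both $Q_{-n}$ and $\beta Q_{-n}$ vanish on these classes.*

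Misprints in items (3)–(6) of the arXiv version have been corrected here; see §4.

### Previous proofs

Langer [L, §2] cuts a suboperad out of the coendomorphism operad of a complete resolution. He proves that it is acyclic using an auxiliary resolution, replaces it by an $E_\infty$ operad, and compares it with a second operad for ordinary cohomology. He then applies May's general theory of power operations [M].

There are also topological routes. McClure [Mc] constructs $E_\infty$ structures on Tate spectra by equivariant stable homotopy theory, and Blumberg and Mandell [BM, §2] give explicit models. Nikolaus and Scholze [NS, Theorem I.3.1] prove that the Tate construction is lax symmetric monoidal, using Verdier quotients of stable $\infty$-categories. Raksit [R] generalizes their treatment. In each approach, the main work is to construct a multiplication with all its higher coherences.

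### What is new

The theorem itself does not require those coherences, and we do not construct them. Let $I$ be a complete resolution with its distinguished cocycle $1\in I^0$. Consider

$$(I^G)^{\otimes p}\ \xrightarrow{\ z\,\mapsto\, z\otimes1\ }\ (I^{\otimes p}\otimes I)^G\ \xleftarrow{\ 1^{\otimes p}\otimes(-)\ }\ I^G .$$

Both arrows are $\Sigma_p$-equivariant, where $\Sigma_p$ leaves the last factor alone. The second arrow is a quasi-isomorphism. This zigzag defines the operations.

The resulting proof uses no operads, spectra or $\infty$-categories. Its only calculation is an elementary double complex argument. Beyond textbook homological algebra, we cite only May's formalism, which Langer also uses and which says nothing about Tate cohomology. We also show that our operations equal Langer's.

Some ingredients have precedents. It is known that $I\otimes I$ is again a complete resolution [K, §8], and Langer uses this. That idempotent objects carry commutative multiplications is a general principle [Lu, §4.8.2]. Diagrams indexed by finite sets and injections are an established way to encode commutativity; see [RS]. The identities in Lemma 3 are those of an $H_\infty$ structure [BMMS]. No result from these sources is needed below.

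## 2. Standard background

Complexes are $\mathbb Z$-graded cochain complexes. Tensor products are over $k$, with direct sum totalization and Koszul signs.

### Resolutions

We use the definitions in [B, Chapter VI]. Let $I$ be the $k$-dual of a complete resolution of $k$ by finitely generated free $kG$-modules. Thus $I$ is an acyclic complex of free modules whose degree $0$ cocycles form a trivial module $k\cdot1$. We also call $I$ a *complete resolution*. Its subcomplex $C=I^{\ge0}$ is an *ordinary resolution*: it consists of free modules, and $C/k$ is acyclic. We have

$$\hat H^*(G)=H^*(I^G),\qquad H^*(G)=H^*(C^G).$$

The inclusion $C\subset I$ induces the canonical map $H^*(G)\to\hat H^*(G)$, which is onto in nonnegative degrees. Restriction to a subgroup $H$ is induced by $I^G\subset I^H$. Any two complete resolutions are related by a $G$-chain map preserving $1$, which gives the canonical identification of their Tate groups. The cup product is induced by a $G$-chain map $I\otimes I\to I$ with $1\otimes1\mapsto1$, dual to a diagonal approximation.

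### Derived categories

For a finite group $\Gamma$, let $D(\Gamma)$ be the category of complexes of $k\Gamma$-modules with the quasi-isomorphisms inverted. Pullback along group homomorphisms, tensor products and tensor powers preserve quasi-isomorphisms, so they pass to these categories. In particular, $X\mapsto X^{\otimes a}$ is a (nonadditive) functor
$$D(\Gamma)\to D(\Sigma_a\wr\Gamma),\qquad \Sigma_a\wr\Gamma=\Gamma^a\rtimes\Sigma_a .$$
We omit pullbacks from the notation.

Let $\epsilon:W\to k$ be a free $k\Gamma$-resolution. The functor
$$\operatorname{Hom}_\Gamma(W\otimes X,-)=\operatorname{Hom}_\Gamma(W,\operatorname{Hom}_k(X,-))$$
preserves acyclic complexes. Hence

$$\operatorname{Hom}_{D(\Gamma)}(X,Y)=\{\Gamma\text{-chain maps }W\otimes X\to Y\}\big/\,\Gamma\text{-homotopy}.\tag{2.1}$$

Here a chain map $\theta$ *represents* the morphism $\theta\circ(\epsilon\otimes\mathrm{id})^{-1}$.

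### May's formalism

Let $\pi\subset\Sigma_p$ be cyclic of order $p$. Let $W_\pi$ be its standard free resolution, with generators $e_i$ in degree $-i$.

Let $K$ be a complex of vector spaces and $\theta:W_\pi\otimes K^{\otimes p}\to K$ a $\pi$-chain map, with trivial action on the target. For a cocycle $x$, put $D_i(x)=[\theta(e_i\otimes x^{\otimes p})]$, and put $D_i=0$ for $i<0$. May defines

$$Q_s(x)=D_{s+|x|}(x)\qquad(p=2),$$
$$Q_s(x)=\lambda\, D_{(2s+|x|)(p-1)}(x),\qquad\beta Q_s(x)=\lambda\, D_{(2s+|x|)(p-1)-1}(x)\qquad(p\text{ odd}),$$

where $\lambda\in k^\times$ is his normalizing constant, depending only on $p$, $s$ and $|x|$.

By (2.1), these operations on $H^*(K)$ depend only on the morphism $m_p:K^{\otimes p}\to K$ in $D(\pi)$ represented by $\theta$. They commute with every chain map $f:K\to K'$ such that $f\,m_p=m'_p\,f^{\otimes p}$ in $D(\pi)$.

**May's theorem** [M, §§2 and 4]. *Let $m_n:K^{\otimes n}\to K$ be morphisms in $D(\Sigma_n)$, for $n\ge0$, with trivial action on the target. Assume:*

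- **(M1)** *Nonequivariantly, $m_2$ is associative with unit $m_0$, and $m_p$ is its $p$-fold iterate.*
- **(M2)** *$m_p\circ m_0^{\otimes p}=m_0$ in $D(\pi)$.*
- **(M3)** *$m_p\circ m_2^{\otimes p}=m_2\circ(m_p\otimes m_p)\circ U$ in $D(\pi)$, where $m_2$ is taken nonequivariantly and $U:(K\otimes K)^{\otimes p}\to K^{\otimes p}\otimes K^{\otimes p}$ is the shuffle.*
- **(M4)** *$m_p\circ m_p^{\otimes p}=m_{p^2}$ in $D(\pi\wr\pi)$.*

*Then the operations on $H^*(K)$ are $k$-linear and satisfy (2)–(8) for the product induced by $m_2$.*

May works with $\mathbb Z$-graded complexes and states the hypotheses as equivariant chain homotopies. The translation is (2.1). Condition (M1) and the $\Sigma_p$-equivariance of $m_p$ make $(K,\theta)$ an object of his category $\mathcal C(p)$. Conditions (M2), (M3) and (M4) say that it is *unital*, a *Cartan object* and an *Adem object*, respectively [M, Definitions 2.1 and 4.1]. For (M3), represent $m_p\otimes m_p$ using a diagonal $W_\pi\to W_\pi\otimes W_\pi$. For (M4), use the free $k[\pi\wr\pi]$-resolution $W_\pi\otimes W_\pi^{\otimes p}$.

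Finally, recall the classical construction of Steenrod operations [M, §§7–8]. For simplicial sets $X$ there is a natural $\pi$-chain map
$$\phi_X:W_\pi\otimes C^*(X;k)^{\otimes p}\to C^*(X;k),\qquad\phi_X(w\otimes1^{\otimes p})=\epsilon(w)1.$$
With $\theta=\phi_X$, the operations $Q_{-n}$ and $\beta Q_{-n}$ are $\mathrm{Sq}^n$, or $P^n$ and $\beta P^n$. They vanish for $n<0$.

## 3. The proof

Let $R$ be either $I$ or $C$. For a finite set $S$, put

$$K_S=(R^{\otimes S})^G,\qquad K=R^G .$$

A subscript $n$ stands for the set $[n]=\{1,\dots,n\}$, so $K_0=k$ and $K_1=K$.

An injection $S\to T$ induces a chain map $K_S\to K_T$, by inserting $1$ in the positions outside its image. This is functorial. Concatenation of tensors gives chain maps
$$c:\bigotimes_sK_{T_s}\to K_{\bigsqcup_s T_s},$$
which commute strictly with insertions and with permutations of the factors.

**Lemma 1.** *If $S$ is nonempty, every injection $S\to T$ induces a quasi-isomorphism $K_S\to K_T$.*

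*Proof.* We first show:

> $(\ast)$ Let $F$ be a complex of free $kG$-modules and $Y$ an acyclic complex of $kG$-modules. If $F$ is bounded above or $Y$ is bounded below, then $(F\otimes Y)^G$ is acyclic.

Each complex $(F^i\otimes Y)^G$ is acyclic, because $(kG\otimes Y)^G\cong Y$. A cocycle of degree $n$ is a finite sum of components $z_i\in(F^i\otimes Y^{n-i})^G$. Its nonzero component with least $i$ is a cocycle in $(F^i\otimes Y)^G$. We can therefore subtract a coboundary to raise this least index. Under either hypothesis $F^i\otimes Y^{n-i}=0$ for large $i$, so we reach zero in finitely many steps. This proves $(\ast)$.

For the lemma, it suffices to add one point to $S$. The complex $X=R^{\otimes S}$ consists of free modules, and so does its tensor product with any complex. Thus the inclusions $X\subset X\otimes C\subset X\otimes I$ split degreewise over $kG$, and the cokernels of
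$$X^G\to(X\otimes C)^G\quad\text{and}\quad(X\otimes C)^G\to(X\otimes I)^G$$
are $(X\otimes(C/k))^G$ and $(X\otimes(I/C))^G$.

The first cokernel is acyclic by $(\ast)$ with $F=X$ and $Y=C/k$. This settles the case $R=C$. If $R=I$, then $X$ is acyclic by the Künneth theorem. So the second cokernel is also acyclic, by $(\ast)$ with $F=I/C$ and $Y=X$. ∎

**The construction.** Let $S$ be a finite $\Gamma$-set, possibly empty. Adjoin a fixed point $*$. By Lemma 1, the zigzag

$$\tau_S:\quad K_S\longrightarrow K_{S\sqcup *}\xleftarrow{\ \simeq\ }K_*=K$$

is a morphism in $D(\Gamma)$, with trivial action on its target. Define

$$m_S=\tau_S\circ c:\ K^{\otimes S}\to K .$$

In particular, $m_0:k\to K$ is given by the cocycle $1$.

**Lemma 2.** *For every equivariant injection $i:S\to T$ we have $\tau_T\circ i=\tau_S$. Moreover, $m_1=\tau_1=\mathrm{id}$.*

*Proof.* The injection $S\sqcup*\to T\sqcup*$ gives a map of zigzags which is the identity on $K_*$. This proves the first claim.

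For the two injections $i_1,i_2:[1]\to[2]$ we get $\tau_2i_1=\tau_1=\tau_2i_2$. Since $\tau_2$ is invertible by Lemma 1, we have $i_1=i_2$ in the derived category. Hence $\tau_1=i_2^{-1}i_1=\mathrm{id}$. ∎

**Lemma 3.** *We have*
$$m_2\circ(m_a\otimes m_b)=m_{a+b}\quad\text{in }D(\Sigma_a\times\Sigma_b)\qquad(a,b\ge0),\tag{A}$$
$$m_a\circ m_b^{\otimes a}=m_{ab}\quad\text{in }D(\Sigma_a\wr\Sigma_b)\qquad(a\ge1,\ b\ge0).\tag{B}$$

*Proof.* In both cases we have a set $T=\bigsqcup_{s\in S}T_s$ divided into blocks, and the group acts compatibly on $T$ and $S$. For (A), there are two blocks, of sizes $a$ and $b$, and the action on $S$ is trivial. For (B), there are $a$ blocks of size $b$.

Adding a spare point to each block produces $T\sqcup S$. So there is a strictly commutative diagram of equivariant chain maps

$$\begin{array}{ccccc}
\bigotimes_sK_{T_s}&\longrightarrow&\bigotimes_sK_{T_s\sqcup*}&\xleftarrow{\ \simeq\ }&K^{\otimes S}\\[2pt]
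\big\downarrow{\scriptstyle c}&&\big\downarrow{\scriptstyle c}&&\big\downarrow{\scriptstyle c}\\[2pt]
K_T&\xrightarrow{\ \ i\ \ }&K_{T\sqcup S}&\xleftarrow[\ \simeq\ ]{\ j\ }&K_S .
\end{array}$$

The top row is $\bigotimes_s\tau_{T_s}$. For the bottom row, Lemma 2 gives
$$\tau_S\,j^{-1}i=\tau_{T\sqcup S}\,i=\tau_T.$$
Therefore $m_S\circ\bigotimes_s\tau_{T_s}=\tau_T\circ c$. Precomposing with the concatenation $K^{\otimes T}\to\bigotimes_sK_{T_s}$ gives $m_S\circ\bigotimes_sm_{T_s}=m_T$. ∎

The last lemma identifies $m_n$ with any equivariant multiplication that preserves $1$.

**Lemma 4.** *Let $\Gamma\subset\Sigma_n$, and let $\epsilon:W\to k$ be a free $k\Gamma$-resolution with trivial $G$-action. Let $\phi:W\otimes R^{\otimes n}\to R$ be a $(G\times\Gamma)$-chain map, with $\Gamma$ acting trivially on the target, such that*
$$\phi(w\otimes1^{\otimes n})=\epsilon(w)1 .$$
*Then the restriction $W\otimes K^{\otimes n}\to K$ of $\phi$ represents $m_n$ in $D(\Gamma)$.*

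*Proof.* Consider the diagram of $\Gamma$-chain maps

$$\begin{array}{ccccc}
W\otimes K_n&\longrightarrow&W\otimes K_{[n]\sqcup*}&\xleftarrow{\ \simeq\ }&W\otimes K\\[2pt]
\big\downarrow{\scriptstyle\phi}&&\big\downarrow{\scriptstyle\phi\otimes\mathrm{id}}&&\big\downarrow{\scriptstyle\epsilon\otimes\mathrm{id}}\\[2pt]
K&\longrightarrow&K_{[1]\sqcup*}&\xleftarrow{\ \simeq\ }&K .
\end{array}$$

Both routes around the left square send $w\otimes z$ to $\phi(w\otimes z)\otimes1$. Both routes around the right square send $w\otimes y$ to $\epsilon(w)\,1\otimes y$. The bottom row is $\tau_1=\mathrm{id}$. Thus $\phi$ represents $\tau_n$. Now precompose with $c$. ∎

**Proof of the Theorem.** Take $R=I$, and let $Q_s$ and $\beta Q_s$ be the operations that $m_p$ defines on $H^*(K)=\hat H^*(G)$.

*Linearity and (2)–(8).* Apply Lemma 4 with $n=2$, $\Gamma=1$ and $W=k$ to the map $I\otimes I\to I$ defining the cup product. It shows that $m_2$ induces the cup product. We check May's four conditions.

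- (M1) follows from (A) and $m_1=\mathrm{id}$.
- (M2) is (B) with $a=p$ and $b=0$.
- In (M3), the left side is $m_{[p]\times[2]}$ by (B), and the right side is $m_{[p]\sqcup[p]}\circ U$ by (A). These agree by Lemma 2, since $U$ is induced by the $\pi$-bijection $[p]\times[2]\to[p]\sqcup[p]$.
- (M4) is (B) with $a=b=p$.

May's theorem now applies.

*Property (1).* Let $H\to G$ be a homomorphism, and let $R$ and $R'$ be resolutions, ordinary or complete, for $G$ and $H$. Let $f:R\to R'$ be an $H$-chain map with $f(1)=1$. The maps $f^{\otimes S}:K_S\to K'_S$ commute strictly with insertions and concatenations. Hence $f\,m_p=m'_p\,f^{\otimes p}$, and $f$ preserves the operations.

Taking $H=G$ shows that the operations do not depend on the complete resolution. If $H\to G$ is injective, then $I$ is also a complete resolution for $H$. Taking $f=\mathrm{id}_I$ gives (1).

*Property (9).* Choose $I$ so that $C=I^{\ge0}$ is the simplicial cochain complex $C^*(EG;k)$. Then $C^G=C^*(BG;k)$. By naturality, $\phi_{EG}$ is $G$-equivariant and restricts to $\phi_{BG}$. Lemma 4 with $R=C$ therefore shows that our operations on $H^*(C^G)$ are the Steenrod operations, including their vanishing for negative exponents.

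By the argument for (1), the inclusion $C\subset I$ preserves the operations. Since $H^*(G)\to\hat H^*(G)$ is onto in nonnegative degrees, (9) follows. ∎

## 4. Comparison with Langer's paper

**The operations are the same.** Let $I$ be the dual of Langer's complete projective resolution. Under duality, his operad $\mathcal C$ [L, §2.3] has
$$\mathcal C(n)\subset\operatorname{Hom}_G(I^{\otimes n},I),\qquad\mathcal C(0)=k\cdot1 .$$
Its augmentation is evaluation at $1^{\otimes n}$, and it acts on $I^G$ by restriction. His operations are defined by an augmentation-preserving $\pi$-chain map $W_\pi\to\mathcal C(p)$. The adjoint $W_\pi\otimes I^{\otimes p}\to I$ satisfies the hypothesis of Lemma 4, so his operations equal ours. His further results on products of groups, the Evens norm and productive classes therefore concern the operations constructed here.

**The misprints.** In (6), the arXiv version of [L] reads "unless $s\ne0$" for "unless $s=0$". In (3)–(5), for odd $p$, it has $-(p-1)|x|$ in place of $-|x|$. Each of these three printed conditions contradicts the other items.

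To see this, let $G$ be cyclic of odd order $p$, let $u$ generate $\hat H^1(G)$, and put $t=\beta u$, an invertible class of degree $2$. The printed (5) gives $Q_{1-p}(t)=t^p$, which contradicts (2). Items (7) and (9) give

$$1=t\,Q_0(t^{-1})+t^p\,Q_1(t^{-1}),\qquad t=t\,\beta Q_0(t^{-1}u)+t^p\,\beta Q_1(t^{-1}u).$$

The printed (3) would make the first right side zero, and the printed (4) would make the second zero. The ranges in §1 are the ones that Langer's operations satisfy.
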